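\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\lift}{\rightsquigarrow}
\newcommand{\NS}[1]{N\mu\text{-}S_{\kappa,#1}}

\newtheorem{Th}{THEOREM}[section]
\newtheorem{Lem}[Th]{LEMMA}
\newtheorem{Pro}[Th]{PROPOSITION}
\newtheorem{fact}[Th]{FACT}
\newtheorem{Obs}[Th]{OBSERVATION}
\renewcommand{\proofname}{\normalfont\bfseries Proof}

\title{$\mu$-CLUBS OF $P_\kappa(\lambda)$ : A SHORTCUT TO PARADISE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matet proved in ZFC that the $\mu$-club filters on $P_\kappa(\lambda)$ and
$P_\kappa(u(\kappa,\lambda))$ are isomorphic for large classes of triples
$(\mu,\kappa,\lambda)$. We give a short proof, which dispenses with good points
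and pseudopowers and treats large and small $\mu$ together. When $\lambda$ is
singular and $\tau^{<\kappa}<\lambda$ for all $\tau<\lambda$, it quotes no pcf
theory, and it also covers fixed points of the aleph function of countable
cofinality.
\end{abstract}

\section{Introduction}

\subsection{The destination}

Let $\mu<\kappa$ be regular cardinals, and let $u(\kappa,\lambda)$ be the
cofinality of $(P_\kappa(\lambda),\subseteq)$. The main result of Matet's paper
\cite{Earth}, its Proposition 3.16, says that for all large regular $\mu<\kappa$
the $\mu$-club filters on $P_\kappa(\chi)$, $\lambda\le\chi\le u(\kappa,\lambda)$,
are isomorphic, in each of three situations. In the first, $\kappa$ is weakly
inaccessible and $\kappa\le\lambda<\kappa^{+(\kappa\cdot\omega)}$. In the other
two, $\lambda$ is singular, $\tau^{<\kappa}<\lambda$ for all $\tau<\lambda$, and
$\kappa$ is either weakly inaccessible or a suitable successor cardinal. These
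two exclude the fixed points of the aleph function of cofinality $\omega$,
although the version announced in \cite[Subsection 1.6]{Earth} does not.

Theorem \ref{main} below contains all three, without that exclusion. It also
contains the companion Propositions 3.19 and 4.8 (i), (ii) of \cite{Earth}.

\subsection{The long way round}

The proof in \cite{Earth} identifies $u(\kappa,\lambda)$ with a pseudopower and
represents the pseudopower by scales. It then appeals to theorems saying that
almost all points of cofinality $\kappa$ are good, converts goodness into a
pseudo-Kurepa family (a stronger kind of family when $\mu$ is small), and converts
the family into a map called a shuttle. Each of these steps is quoted from other
work.

\subsection{Travelling light}

We work from the start with monotone, $\mu$-continuous, cofinal maps from
$P_\kappa(\chi)$ to $P_\kappa(\pi)$, which we call lifts. Lifts compose and pass
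to singular limits. So it is enough to reach each regular
$\pi\le u(\kappa,\lambda)$ above $\lambda$ from \emph{some} smaller cardinal. For
this a $\pi$-directed product suffices, and one application of club guessing turns
it into a lift. Directed products are easier to find than scales: in uncountable
cofinality, a counting argument gives one. In countable cofinality we need not
find one, because if there is none, then a lift can be built by diagonalization.

The only result quoted in the proof is the textbook Fact \ref{pcf}. It is used
only for the cases of Theorem \ref{main} in which nothing is assumed about
exponentiation.

\subsection{Debts}

A lift is a shuttle with one clause dropped. Lemma \ref{iso} and the formula for
$\varphi$ in Proposition \ref{directed} are in substance Matet's \cite{Heaven}.
Club guessing is due to Shelah \cite{SheCA}, and Lemma \ref{guess} adapts the
argument of his that is presented in \cite[Lemma 2.19]{AM}. Its consequences for
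good points, sparse families and free families are found in Sharon and Viale
\cite{SV}, Kojman, Milovich and Spadaro \cite{KMS}, and Shelah \cite{She1008}.
The minimality argument of Observation \ref{small} is standard (compare
\cite[Lemma 1.5]{Gol}), and the minimal function of Proposition \ref{unc} is a
device of Galvin and Hajnal \cite{GH} and Shelah \cite{SheCA}.

Proposition \ref{ctble} borrows two ideas from Shelah's covering theorems:
descent in $\omega$ steps (see Eisworth \cite{Eis}), and characteristic functions
of models, here without the models. The nearest statement that we know is
\cite[Theorem 4.1]{She1268}. For singular strong limit $\lambda$, it gives
$\lambda^+$-free families of any size strictly between $\lambda$ and $2^\lambda$.
We need less freeness, but we have to reach $\lambda^{\cf(\lambda)}$ itself.

\section{Lifts}

\subsection{$\mu$-clubs}

Throughout, $\mu<\kappa$ are fixed infinite regular cardinals, and
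\[
K=\{\mu\}\cup\{\cf(\nu):\nu\text{ is an infinite cardinal and }
\nu<\kappa\le\nu^{+3}\}.
\]
These are the cofinalities to be avoided. If $\kappa$ is weakly inaccessible,
then $K=\{\mu\}$.

We write $P_\kappa(\chi)=\{a\subseteq\chi:|a|<\kappa\}$. A \emph{$\mu$-club} is a
cofinal subset of $P_\kappa(\chi)$ closed under unions of increasing
$\mu$-sequences. By interleaving, two $\mu$-clubs meet in a $\mu$-club, so they
generate a filter. Its dual ideal is $\NS{\chi}$. All ideals are proper. Two
ideals with dual filters $F_1,F_2$ are \emph{isomorphic} if there is a bijection
$k$ from a set in $F_1$ onto a set in $F_2$ such that
$A\in F_1\Leftrightarrow k[A]\in F_2$ for all $A\subseteq\mathrm{dom}(k)$.

\subsection{Isomorphisms from lifts}

Let $\chi,\pi$ be ordinals, and let $\varphi:P_\kappa(\chi)\to P(\pi)$ be monotone
for inclusion. For regular $\eta<\kappa$, call $\varphi$
\emph{$\eta$-continuous} if
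$\varphi(\bigcup_{i<\eta}a_i)=\bigcup_{i<\eta}\varphi(a_i)$ for all nondecreasing
sequences $\langle a_i:i<\eta\rangle$. Call it a \emph{lift} if it is
$\mu$-continuous, its values have size less than $\kappa$, and their union is
$\pi$. As $\kappa$ is regular, the range of a lift is cofinal in $P_\kappa(\pi)$.
We write $\chi\lift\pi$ if there is such a lift. This depends only on $|\chi|$
and $|\pi|$.

\begin{Lem}\label{iso}
If $\kappa\le\chi\le\pi$ are cardinals and $\chi\lift\pi$, then $\NS{\chi}$ and
$\NS{\pi}$ are isomorphic.
\end{Lem}

\begin{proof}
Given a lift $\varphi$, put $\psi(a)=a\cup(\varphi(a)\setminus\chi)$. Then $\psi$
is a lift and $\psi(a)\cap\chi=a$, so $\psi$ is an order isomorphism onto its
range $R$. Being $\mu$-continuous with cofinal range, it sends $\mu$-clubs to
$\mu$-clubs. In particular $R$ is a $\mu$-club. Conversely, if $D$ is a $\mu$-club
of $P_\kappa(\pi)$, then $\psi^{-1}[D]$ is closed by continuity, and cofinal
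because $D\cap R$ is. So $\psi:P_\kappa(\chi)\to R$ is an isomorphism.
\end{proof}

\begin{Obs}\label{closure}
\begin{enumerate}[\rm (i)]
\item The relation $\lift$ is transitive, and $\chi\lift\pi$ whenever
$\pi\le\chi$.
\item Let $\lambda$ be an infinite cardinal, and $\pi$ the least cardinal for
which $\lambda\lift\pi$ fails. Then $\pi$ is regular and greater than $\lambda$.
\end{enumerate}
\end{Obs}

\begin{proof}
(i) : Lifts compose, and $a\mapsto a\cap\pi$ is a lift.

(ii) : By (i), $\pi>\lambda$. Suppose that $\pi=\sup_{\xi<\theta}\pi_\xi$, with
$\theta$ and all $\pi_\xi$ less than $\pi$. Take lifts $\varphi$ from $\lambda$ to
$\theta$, and $\varphi_\xi$ from $\lambda$ to $\pi_\xi$. Then
$a\mapsto\bigcup_{\xi\in\varphi(a)}\varphi_\xi(a)$ is a lift from $\lambda$ to
$\pi$, a contradiction.
\end{proof}

\begin{Obs}\label{small}
Let $\varphi:P_\kappa(\chi)\to P(\pi)$ be monotone and $\eta$-continuous for all
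$\eta\in K$, with $\bigcup\ran(\varphi)=\pi$. Suppose that $|\varphi(a)|<\kappa$
whenever $a$ is finite or $|a|^{+3}<\kappa$. Then $\varphi$ is a lift.
\end{Obs}

\begin{proof}
Otherwise take $a$ of least size $\nu$ with $|\varphi(a)|\ge\kappa$. Then
$\cf(\nu)\in K$. Write $a$ as the union of a nondecreasing $\cf(\nu)$-sequence of
sets of size less than $\nu$. By continuity, $\varphi(a)$ is the union of
$\cf(\nu)<\kappa$ sets of size less than $\kappa$, a contradiction.
\end{proof}

\section{Directed products}

\subsection{One good guess}

For each ordinal $\delta$ under consideration, fix a closed cofinal
$E_\delta\subseteq\delta$ of order type $\cf(\delta)$. Thus $E_0=\emptyset$ and
$E_{\xi+1}=\{\xi\}$. We include the usual proof of Shelah's club guessing lemma.

\begin{Lem}\label{club}
Let $\theta$ be regular and uncountable. There is a family $\mathcal C$ of at most
$\theta^{++}$ subsets of $\theta^{++}$, each of order type $\theta$, such that
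every club of $\theta^{++}$ includes a member of $\mathcal C$.
\end{Lem}

\begin{proof}
For a club $D$ of $\theta^{++}$, let $\mathcal C_D$ consist of the sets
$E_\zeta\cap D$, where $\zeta$ is a limit point of $D$ of cofinality $\theta$. If
no $\mathcal C_D$ works, build a decreasing sequence of clubs $D_\varepsilon$,
$\varepsilon<\theta^+$, such that $D_{\varepsilon+1}$ includes no member of
$\mathcal C_{D_\varepsilon}$. Let $\zeta$ be a limit point of
$\bigcap_\varepsilon D_\varepsilon$ of cofinality $\theta$. Then
$E_\zeta\cap D_\varepsilon$ decreases strictly $\theta^+$ times, although
$|E_\zeta|=\theta$.
\end{proof}

\begin{Lem}\label{guess}
Let $\nu$ be an infinite cardinal with $\nu^{+3}<\kappa$, and $X$ a set of at
least $\kappa$ ordinals. Then there are $\delta_j<\beta_j<\gamma_j$, for
$j<\nu^+$, such that
\[
\beta_j\in X,\qquad \cf(\delta_j)<\kappa,\qquad
\{\gamma_k:k<j\}\subseteq E_{\delta_j}.
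\]
In particular, $\beta_k<\gamma_k<\beta_j$ whenever $k<j$.
\end{Lem}

\begin{proof}
Put $\theta=\nu^+$ and take $\mathcal C$ from Lemma \ref{club}. Since
$\theta^{+3}\le\kappa$, we may assume that $X$ has order type $\theta^{+3}$. We
build an increasing continuous sequence $\langle\xi_i:i\le\theta^{++}\rangle$
below $\sup X$, with $\xi_0=0$. At step $i$, ask for each $c\in\mathcal C$ whether
there is $\delta<\sup X$ with $\cf(\delta)<\kappa$ and
\[
\{\xi_l:l\in c,\ l\le i\}\subseteq E_\delta .
\]
If so, choose one, call it $\delta(c,i)$, and choose $\beta(c,i)\in X$ above it.
Let $\xi_{i+1}<\sup X$ exceed $\xi_i$ and all the ordinals $\beta(c,i)$, of which
there are at most $\theta^{++}$.

The last term $\delta=\xi_{\theta^{++}}$ has cofinality $\theta^{++}<\kappa$. The
club $\{i<\theta^{++}:\xi_i\in E_\delta\}$ includes some $c\in\mathcal C$, and for
this $c$ the answer was positive at every step, as $\delta$ shows. Enumerate $c$
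increasingly as $\langle i_j:j<\theta\rangle$, and put $\delta_j=\delta(c,i_j)$,
$\beta_j=\beta(c,i_j)$ and $\gamma_j=\xi_{i_{j+1}}$. Then
$\beta_j<\xi_{i_j+1}\le\gamma_j$. If $k<j$, then $i_{k+1}\le i_j$, and so
$\gamma_k\in E_{\delta_j}$.
\end{proof}

\subsection{Lifts from directed products}

Let $J$ be an ideal on $\sigma$. For ordinal functions on $\sigma$, $f<_Jf'$ means
that $f(i)<f'(i)$ outside a set in $J$, and $\le_J$ is defined likewise. Suprema
of functions are pointwise. We write $\prod g=\prod_{i<\sigma}g(i)$, and say that
$\prod g/J$ is \emph{$\pi$-directed} if any set of fewer than $\pi$ members of
$\prod g$ has a $\le_J$-upper bound in $\prod g$.

\begin{Pro}\label{directed}
Let $J$ be an ideal on an infinite cardinal $\sigma<\kappa$. Assume that either
$\sigma<\min K$, or $\sigma$ is regular, $\sigma\notin K$ and $J$ is
$\sigma$-complete. Let $g:\sigma\to\chi+1$ satisfy $\cf(g(i))\ge\kappa$ for all
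$i$, and let $\pi$ be an infinite cardinal such that $\prod g/J$ is
$\pi$-directed. Then $\chi\lift\pi$.
\end{Pro}

\begin{proof}
Since $\cf(\sigma)\notin K$, we have $\sigma^{+3}<\kappa$. For each $\eta\in K$,
$J$ is closed under unions of nondecreasing $\eta$-sequences: if $\eta>\sigma$
these are eventually constant, and if $\eta<\sigma$ completeness applies.

By directedness, choose $f_\beta\in\prod g$ recursively for $\beta<\pi$ so that
\[
\sup_{\xi\in E_\delta}f_\xi<_Jf_\beta
\quad\text{whenever }\delta\le\beta\text{ and }\cf(\delta)<\kappa .
\]
The suprema lie in $\prod g$ because $\cf(g(i))\ge\kappa$. Taking
$\delta=\alpha+1$ shows that $f_\alpha<_Jf_\beta$ for $\alpha<\beta$. For
$a\in P_\kappa(\chi)$, put
\[
\varphi(a)=\{\beta<\pi:f_\beta^{-1}[a]\notin J\}.
\]
This map is monotone and $\eta$-continuous for $\eta\in K$, and
$\beta\in\varphi(\ran(f_\beta))$.

If it is not a lift, Observation \ref{small} gives $a$ with
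$|\varphi(a)|\ge\kappa$ such that $\nu=\max\{|a|,\sigma\}$ satisfies
$\nu^{+3}<\kappa$. Apply Lemma \ref{guess} to $X=\varphi(a)$, and put
$h_j=\sup_{k<j}f_{\gamma_k}$ for $j<\nu^+$. Then
\[
h_j\le\sup_{\xi\in E_{\delta_j}}f_\xi<_Jf_{\beta_j}<_Jf_{\gamma_j}\le h_{j+1}.
\]
As $\beta_j\in\varphi(a)$, there is $i_j<\sigma$ with $f_{\beta_j}(i_j)\in a$ and
$h_j(i_j)<f_{\beta_j}(i_j)<h_{j+1}(i_j)$. The $h_j$ are pointwise nondecreasing in
$j$, so $j\mapsto(i_j,f_{\beta_j}(i_j))$ is an injection of $\nu^+$ into
$\sigma\times a$. This is impossible.
\end{proof}

\section{Exponentiation}

\subsection{Uncountable cofinality}

\begin{Pro}\label{unc}
Suppose that $\omega<\sigma=\cf(\lambda)<\kappa<\lambda$, that $\sigma\notin K$,
and that $\tau^\sigma<\lambda$ for all $\tau<\lambda$. Then
$\lambda\lift\lambda^\sigma$.
\end{Pro}

\begin{proof}
By Observation \ref{closure}, it is enough to prove $\lambda\lift\pi$ for regular
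$\pi$ with $\lambda<\pi\le\lambda^\sigma$. Call $h:\sigma\to\lambda+1$
\emph{wide on} $B\subseteq\sigma$ if there are $t_\alpha:\sigma\to\lambda$, for
$\alpha<\pi$, such that whenever $\alpha\ne\beta$,
\[
t_\alpha(i)<h(i)\quad\text{and}\quad t_\alpha(i)\ne t_\beta(i)
\]
for all $i\in B$ outside a bounded subset of $\sigma$. The constant function
$\lambda$ is wide on $\sigma$. Indeed $\lambda^{<\sigma}=\lambda$, so we may take
distinct $x_\alpha\in{}^\sigma\lambda$ and let $t_\alpha(i)$ code
$x_\alpha{\restriction}i$.

As $\sigma$ is regular and uncountable, eventual strict domination is well
founded. Let $g$ be minimal for it among the functions wide on $\sigma$, with
witnesses $t_\alpha$. After changes on bounded sets, $g$ is nowhere zero and every
$t_\alpha$ is in $\prod g$. Put
\[
J=\{B\subseteq\sigma:\text{some }h\in\textstyle\prod g\text{ is wide on }B\}.
\]
Then $J$ contains the bounded sets and is closed under subsets. It is closed under
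unions of fewer than $\sigma$ sets, as one sees by making the sets disjoint and
pasting the witnesses. By minimality $\sigma\notin J$. So $J$ is a
$\sigma$-complete ideal.

If $f\in\prod g$ and $B\notin J$, then fewer than $\pi$ of the $t_\alpha$ are
strictly below $f$ throughout $B$, since $f$ is not wide on $B$. As $\pi$ is
regular and $2^\sigma<\pi$, we obtain:
\begin{itemize}
\item[$(*)$] if $F\subseteq\prod g$ and $|F|<\pi$, then all but fewer than $\pi$
of the $t_\alpha$ are $\le_J$-upper bounds of $F$.
\end{itemize}
In particular $\prod g/J$ is $\pi$-directed.

Let $B=\{i:\cf(g(i))<\kappa\}$, and let $F$ consist of the members of
$\prod_{i\in B}E_{g(i)}$, extended by zero. Then $|F|\le\kappa^\sigma<\pi$, so by
$(*)$ there are $\alpha\ne\beta$ such that $t_\alpha$ and $t_\beta$ both bound
$F$. But some $f\in F$ satisfies $f\ge t_\alpha,t_\beta$ on $B$. Hence
$t_\alpha=f=t_\beta$ on $B$ modulo $J$, and so $B\in J$. We may therefore redefine
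$g$ to be $\kappa$ on $B$, and apply Proposition \ref{directed}.
\end{proof}

\subsection{Countable cofinality : winning either way}

\begin{Pro}\label{ctble}
Suppose that $\omega\notin K$, and let $\lambda\ge\kappa^{\aleph_0}$ be a
cardinal. Then $\lambda\lift\lambda^{\aleph_0}$.
\end{Pro}

\begin{proof}
Suppose not, and let $\pi\le\lambda^{\aleph_0}$ be least such that
$\lambda\lift\pi$ fails. Put $\tau=\kappa^{\aleph_0}$. By Observation
\ref{closure}, $\pi$ is regular and $\pi>\lambda\ge\tau$. Fix a nonprincipal
ultrafilter $U$ on $\omega$, to which ``almost all'' will refer. Let $L$ be the
linear order ${}^\omega\pi/U$, and write $[w]$ for the class of $w$. We attach to
each $p=[w]\in L$ a set $F(p)\subseteq L$ of size less than $\pi$.
\begin{itemize}
\item Suppose that $\cf(w(n))\le\tau$ for almost all $n$. Let $F(p)$ consist of
the $[v]$ such that $v(n)\in E_{w(n)}$ for almost all $n$. Then
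$|F(p)|\le\tau^{\aleph_0}=\tau$.
\item Otherwise we may assume that $\cf(w(n))>\tau$ for all $n$. If $\prod w/U$
were $\pi$-directed, then the minimality of $\pi$ and Proposition \ref{directed}
would give $\lambda\lift\sup_nw(n)\lift\pi$. So $\{q\in L:q<p\}$ has a
well-ordered cofinal subset $H_p$ of size less than $\pi$. Let $F(p)$ consist of
those elements of $L$ that are suprema of subsets of $H_p$. Each is the supremum
of an initial segment of $H_p$, so $|F(p)|<\pi$.
\end{itemize}

\noindent{\bf Claim.} Let $|Z|\le\kappa$, and let $x,W:Z\to\pi$ satisfy $x<W$
pointwise. Then there is $W'$ with $x\le W'<W$ pointwise such that
$[W'\circ s]\in F([W\circ s])$ for every $s:\omega\to Z$.

\medskip

\noindent{\bf Proof of the claim.} Let $Y=\{j\in Z:\cf(W(j))>\tau\}$. For
$j\notin Y$, put $W'(j)=\min(E_{W(j)}\setminus x(j))$. This takes care of those
$s$ whose values are almost all outside $Y$. Any other $s$ agrees almost
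everywhere with a map into $Y$.

On $Y$ we build pointwise nondecreasing functions $x_\varepsilon<W$, for
$\varepsilon\le\omega_1$, starting from $x_0=x{\restriction}Y$ and taking suprema
at limits. Given $x_\varepsilon$, choose for each $s:\omega\to Y$ a function
$h_{s,\varepsilon}\in\prod(W\circ s)$ with
$[x_\varepsilon\circ s]\le[h_{s,\varepsilon}]\in H_{[W\circ s]}$. Put
\[
x_{\varepsilon+1}(j)=\sup\bigl(\{x_\varepsilon(j)\}\cup
\{h_{s,\varepsilon}(n):s\in{}^\omega Y,\ s(n)=j\}\bigr).
\]
All these suprema involve at most $\tau$ ordinals, so they stay below $W(j)$. Let
$W'=x_{\omega_1}$ on $Y$.

Fix $s:\omega\to Y$. We have
$[x_\varepsilon\circ s]\le[h_{s,\varepsilon}]\le[W'\circ s]$ for all
$\varepsilon<\omega_1$. If $[v]<[W'\circ s]$, then $[v]<[x_\varepsilon\circ s]$
for some $\varepsilon<\omega_1$, because there are only countably many
coordinates. So $[W'\circ s]$ is the supremum of the $[h_{s,\varepsilon}]$, and
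lies in $F([W\circ s])$. The claim is proved.

\medskip

For $\beta<\pi$, let $Q_\beta$ be the least subset of $L$ such that
\begin{itemize}
\item $[w]\in Q_\beta$ whenever $w:\omega\to E_\delta$, with $\delta<\beta$ and
$\cf(\delta)<\kappa$;
\item $F(p)\subseteq Q_\beta$ whenever $p\in Q_\beta$.
\end{itemize}
Since $\pi>\tau$ is regular, $|Q_\beta|<\pi$.

We choose $y_\beta\in{}^\omega\lambda$ recursively for $\beta<\pi$. Given
$v:\omega\to\beta$, call $y$ the \emph{limit along} $v$ if for each $i<\omega$,
$y(i)=y_{v(n)}(i)$ for almost all $n$. There is at most one such $y$, and it
depends only on $[v]$. As $|Q_\beta|<\lambda^{\aleph_0}$, we can choose $y_\beta$
so that it is not the limit along any $v:\omega\to\beta$ with $[v]\in Q_\beta$.
For $a\in P_\kappa(\lambda)$, put
\[
\varphi(a)=\{\beta<\pi:\ran(y_\beta)\subseteq a\}.
\]
This map is monotone and $\eta$-continuous for all $\eta\in K$, and its values
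cover $\pi$. By the choice of $\pi$ it is not a lift. Since $\omega\notin K$ we
have $\omega_3<\kappa$, so Observation \ref{small} gives $a$ with
$|\varphi(a)|\ge\kappa$ such that $\nu=\max\{|a|,\aleph_0\}$ satisfies
$\nu^{+3}<\kappa$. Apply Lemma \ref{guess} to $X=\varphi(a)$.

We now descend from $\gamma_j$ to $\beta_j$, for all $j$ at once. Put $Z_0=\nu^+$,
$W_0(j)=\gamma_j$ and $x(j)=\beta_j$. Given $W_m>x$ on $Z_m$, let $W_{m+1}$ be the
function on $Z_m$ supplied by the claim, and put
$Z_{m+1}=\{j\in Z_m:W_{m+1}(j)>\beta_j\}$. Ordinals cannot decrease forever, so
$\bigcap_mZ_m=\emptyset$. Hence some $Z=Z_m\setminus Z_{m+1}$ has size $\nu^+$.
Note that $W_{m+1}(j)=\beta_j$ for $j\in Z$.

For each finite sequence from $a$, mark the least $k\in Z$, if any, such that
$y_{\beta_k}$ extends it. At most $\nu$ indices are marked. Take an unmarked
$j\in Z$. Then there is $s:\omega\to Z\cap j$ with
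\[
y_{\beta_{s(n)}}{\restriction}n=y_{\beta_j}{\restriction}n
\quad\text{for all }n .
\]
So $y_{\beta_j}$ is the limit along
$v=\langle\beta_{s(n)}:n<\omega\rangle=W_{m+1}\circ s$, which maps into $\beta_j$.
On the other hand, $W_0\circ s$ maps into $E_{\delta_j}$, so
$[W_0\circ s]\in Q_{\beta_j}$. Since $[W_{l+1}\circ s]\in F([W_l\circ s])$ for all
$l\le m$, we get $[v]\in Q_{\beta_j}$. This contradicts the choice of
$y_{\beta_j}$.
\end{proof}

\section{Isomorphisms}

\subsection{Short intervals}

When nothing is assumed about exponentiation, we use two classical theorems of
Shelah to locate $u(\kappa,\lambda)$. Recall that $\pcf(A)$ is the set of
cofinalities of the orders $\prod A/D$, for $D$ an ultrafilter on $A$.

\begin{fact}\label{pcf}
{\rm(\cite{SheCA}; see \cite[Sections 5 and 7]{AM})} Let $\nu$ be a regular
cardinal, $\alpha<\nu$ a nonzero limit ordinal, and $A$ the set of regular
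cardinals strictly between $\nu$ and $\nu^{+\alpha}$. Then
\begin{enumerate}[\rm (i)]
\item $u(\nu^+,\nu^{+\alpha})=\max\pcf(A)$.
\item $\max\pcf(A)<\nu^{+\theta}$, where $\theta=|\alpha|^{+4}$.
\end{enumerate}
\end{fact}

\begin{Lem}\label{short}
Let $\nu\ge\kappa$ be regular with $u(\kappa,\nu)=\nu$, and let
$\lambda=\nu^{+\alpha}$, where $\alpha<\kappa$.
\begin{enumerate}[\rm (i)]
\item If $\alpha<\min K$, then $\lambda\lift u(\kappa,\lambda)$.
\item If $\kappa$ is weakly inaccessible, then $u(\kappa,\lambda)<\nu^{+\kappa}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\tau\ge\kappa$, each member of $P_\kappa(\tau^+)$ is bounded in $\tau^+$, so
$u(\kappa,\tau^+)=\max\{\tau^+,u(\kappa,\tau)\}$. Hence both statements pass from
$\alpha$ to $\alpha+1$. They are trivial for $\alpha=0$, so let $\alpha$ be a
nonzero limit. Covering first by sets of size $\nu$, we get
\[
u(\kappa,\lambda)\le u(\nu^+,\lambda)\cdot u(\kappa,\nu)=\max\pcf(A),
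\]
with $A$ as in Fact \ref{pcf}. Now (ii) follows from Fact \ref{pcf} (ii). For (i),
take $D$ such that $\prod A/D$ has cofinality $\pi=\max\pcf(A)$. This linear order
is $\pi$-directed, and $|A|=|\alpha|<\min K$, so $\lambda\lift\pi$ by Proposition
\ref{directed}.
\end{proof}

\subsection{The main theorem}

\begin{Th}\label{main}
Let $\mu<\kappa$ be infinite regular cardinals, $K$ as in Subsection 2.1, and
$\lambda\ge\kappa$ a cardinal. Assume one of the following :
\begin{enumerate}[\rm (1)]
\item $\lambda$ is singular, $\tau^{<\kappa}<\lambda$ for all $\tau<\lambda$, and
$\cf(\lambda)\notin K$.
\item $\lambda=\kappa^{+\alpha}$, where $\alpha<\min K$.
\item $\kappa$ is weakly inaccessible and
$\lambda=\kappa^{+(\kappa\cdot n+\alpha)}$, where $n<\omega$ and $\alpha<\mu$.
\end{enumerate}
Then $\NS{\chi}$ and $\NS{\pi}$ are isomorphic for all cardinals $\chi,\pi$ with
$\lambda\le\chi\le\pi\le u(\kappa,\lambda)$.
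\end{Th}

\begin{proof}
It suffices to prove $\lambda\lift u(\kappa,\lambda)$, for then
$\chi\lift\lambda\lift u(\kappa,\lambda)\lift\pi$, and Lemma \ref{iso} applies.

(1) : Put $\sigma=\cf(\lambda)$. Only $\lambda$ members of $P_\kappa(\lambda)$ are
bounded in $\lambda$. So if $\sigma\ge\kappa$, then $u(\kappa,\lambda)=\lambda$.
If $\sigma<\kappa$, then $u(\kappa,\lambda)\le\lambda^\sigma$, as each member is a
union of $\sigma$ bounded ones, and $\lambda\lift\lambda^\sigma$ by Proposition
\ref{unc} or Proposition \ref{ctble}.

(2) : Use Lemma \ref{short} (i) with $\nu=\kappa$.

(3) : Put $\nu_m=\kappa^{+(\kappa\cdot m)}$. We check by induction that
$u(\kappa,\nu_m)=\nu_m$, which is clear for $m=0$. If it holds for $m$, then
$u(\kappa,\nu_m^+)=\nu_m^+$, so Lemma \ref{short} (ii) gives
$u(\kappa,\tau)<\nu_{m+1}$ whenever $\nu_m<\tau<\nu_{m+1}$. Since
$\cf(\nu_{m+1})=\kappa$, it holds for $m+1$. This settles the case $\alpha=0$. For
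$0<\alpha<\mu=\min K$, use Lemma \ref{short} (i) with $\nu=\nu_n^+$.
\end{proof}

\section{The view on arrival}

Let us read off the statements of \cite{Earth}.

Suppose that $\kappa$ is weakly inaccessible, so that $K=\{\mu\}$. Case (3) gives
\cite[3.16 (1) and 3.19 (2)]{Earth}. Case (1) applies to every regular
$\mu<\kappa$ other than $\cf(\lambda)$. It gives
\cite[3.16 (2) and 4.8 (i)]{Earth}, with no assumption on fixed points or on the
regularity of $\pp(\lambda)$. In particular it applies to every singular strong
limit $\lambda>\kappa$, as announced in \cite[Subsection 1.6]{Earth}.

Suppose that $\kappa$ is a successor, and let $\rho$ be the largest limit cardinal
below it. Any $\nu$ with $\nu<\kappa\le\nu^{+3}$ is either $\rho$ or a successor
cardinal above $\rho$. In \cite[3.16 (3) and 4.8 (ii)]{Earth} it is assumed that
\[
(\max\{\rho,\cf(\lambda)\})^{+3}<\kappa,\qquad\text{or}\qquad
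\cf(\rho)\ne\cf(\lambda)<\rho .
\]
Either way no such $\nu$ has cofinality $\cf(\lambda)$, so case (1) again applies
to every regular $\mu<\kappa$ other than $\cf(\lambda)$. In
\cite[3.19 (1)]{Earth} it is assumed that $\lambda<\kappa^{+\mu}$, and that either
$\mu\le\rho^+$ and $\rho^{+3}<\kappa$, or $\mu\le\cf(\rho)$. Either way
$\min K=\mu$, so case (2) applies.

The pseudo-Kurepa families of \cite[Theorem 3.15]{Earth} come from the same proof.
In case (1) with $\sigma=\cf(\lambda)<\kappa$, add to the definition of a lift
that each $\beta$ lies in $\varphi(z_\beta)$ for some $z_\beta$ of size at most
$\sigma$. The maps in Sections 3 and 4 have this property, and the constructions
in Observation \ref{closure} preserve it. Since $z_\beta\subseteq a$ implies
$\beta\in\varphi(a)$, each $a\in P_\kappa(\lambda)$ includes $z_\beta$ for fewer
than $\kappa$ of the $\beta<u(\kappa,\lambda)$.

There remain the variants \cite[3.17 and 4.8 (iii)]{Earth}, in which $\lambda$ is
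not a fixed point and $\kappa$ tends to $\lambda$. They rest on a separate
evaluation, quoted from \cite{Fixed}, of $u(\kappa,\lambda)$ as the true
cofinality of a product of $\cf(\lambda)$ regular cardinals between $\kappa$ and
$\lambda$, modulo a $\cf(\lambda)$-complete ideal. We have neither used nor
reproved that evaluation. Given it, both variants follow at once from Proposition
\ref{directed} and Lemma \ref{iso}.

\begin{thebibliography}{99}

\bibitem{AM} U. ABRAHAM and M. MAGIDOR, \emph{Cardinal arithmetic}, in: Handbook
of Set Theory (M. Foreman and A. Kanamori, eds.), Springer, 2010, 1149--1227.

\bibitem{Eis} T. EISWORTH, \emph{Covering numbers and pcf theory},
arXiv:2611.17157.

\bibitem{GH} F. GALVIN and A. HAJNAL, \emph{Inequalities for cardinal powers},
Annals of Mathematics 101 (1975), 491--498.

\bibitem{Gol} M. GOLSHANI, \emph{Shelah's bounds at $\aleph_\omega$},
arXiv:2612.14263.

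\bibitem{KMS} M. KOJMAN, D. MILOVICH and S. SPADARO, \emph{Noetherian type in
topological products}, arXiv:1012.3966.

\bibitem{Earth} P. MATET, \emph{$\mu$-clubs of $P_\kappa(\lambda)$ : Paradise on
earth}, arXiv:2308.14773.

\bibitem{Heaven} P. MATET, \emph{$\mu$-clubs of $P_\kappa(\lambda)$ : Paradise in
heaven}, arXiv:2308.14787.

\bibitem{Fixed} P. MATET, \emph{The pcf theory of non fixed points},
arXiv:2308.15511.

\bibitem{SV} A. SHARON and M. VIALE, \emph{Some consequences of reflection on the
approachability property}, Transactions of the American Mathematical Society 362
(2010), 4201--4212.

\bibitem{SheCA} S. SHELAH, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29,
Oxford University Press, 1994.

\bibitem{She1008} S. SHELAH, \emph{Non-reflection of the bad set for
$\check I_\theta[\lambda]$ and pcf}, arXiv:1206.2048.

\bibitem{She1268} S. SHELAH, \emph{Super black boxes revisited},
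arXiv:2602.09592.

\end{thebibliography}

\end{document}
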